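\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Invasion speed of the go-or-grow delayed logistic equation\\ with volume exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker and R\"ost derived a delayed logistic equation for cells that stop moving for a time $\tau$ in order to divide. They asked how the invasion speed of such cells depends on the motility $D$, the switching rate $r$ and the delay. We study this question for the spatial mean-field form of their lattice model, with volume exclusion in both movement and division. This is a cross-diffusion equation with discrete and distributed delays, to which the usual comparison arguments do not apply. For all parameters and in all dimensions, we prove that solutions are global and classical, that travelling waves exist exactly for speeds $c\geq c_*$, where $c_*$ is explicit, and that every nontrivial solution fills space at least at speed $c_*$. For $r\tau\leq50$, every compactly supported colony spreads exactly at speed $c_*$. For larger $r\tau$ our upper bound exceeds $c_*$ by a logarithmic factor. Among all switching rates, $r=1/\tau$ is the only one that gives the fastest invasion, with speed $\sqrt{D\ln2/\tau}$. The proofs use a contractive delay equation hidden in the cross-diffusion term, a weighted Lyapunov functional, and shooting.
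\end{abstract}

\noindent spreading speed, travelling wave, cross-diffusion, cell cycle delay.

\medskip
\noindent{\bf Mathematics Subject Classification:} 92C17, 35C07, 35K57, 35R10.

\section{Introduction}

The Fisher--KPP equation $u_t=D\Delta u+ru(1-u)$ adds random motion to logistic growth. A localized population governed by it expands at speed $2\sqrt{Dr}$, which is also the smallest speed of a travelling wave \cite{AW}. This number can be read off from the linearization at zero, and the front is said to be pulled. The same recipe is routinely applied to more detailed models of cell invasion. It needs justification, since nonlinear effects in the crowded part of a colony can push a front faster.

Under the go-or-grow hypothesis, a cell either migrates or proliferates. Lewis and Schmitz \cite{LS} studied invasion with a mobile and a stationary state, using linear diffusion. Density-dependent switching was considered in \cite{FCB,TCSH}, and \cite{TCSH} reviews what the theory of cooperative systems gives for such models. If cells occupy space, however, the stationary cells obstruct the moving ones. For densities $m$ and $p$ of motile and proliferating cells, lattice models lead to the transport term
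\begin{equation}\label{cross}
D\,\nabla\cdot\big((1-p)\nabla m+m\nabla p\big),
\end{equation}
see \cite{SLH,GN12}. Gerlee and Nelander \cite{GN16} computed a wave speed for a glioblastoma model with this term and no delay. Their argument is heuristic, and they point out that it is not known which initial data attain that speed. For a related model with an immobile extracellular matrix, fronts were investigated in \cite{CMLB} and weak solutions were constructed in \cite{CPS}.

The duration of the cell cycle also affects invasion. Its influence on the linear speed was computed by Gavagnin et al.\ \cite{Gav}, and multi-stage models with volume exclusion were studied in \cite{DSY}. Abo and Baker \cite{AB} recently allowed the motility to depend on the phase of the cycle, for fronts assumed to be pulled. These speed formulas come from the equations at the leading edge.

Baker and R\"ost \cite{BR} combined the go-or-grow hypothesis, volume exclusion and a cell cycle delay in one lattice model. For spatially uniform populations they obtained
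\begin{equation}\label{BR}
m'(t)=-rm(t)+rm(t-\tau)\Big(2-m(t)-r\int_{t-\tau}^tm(t')\dd t'\Big),
\end{equation}
and proved that all nontrivial feasible solutions converge to the positive equilibrium, sometimes after very long oscillatory transients. A variant was treated in \cite{BBR}. As a future goal, they proposed to build spatial models and to find how the invasion speed depends on the cell-level parameters.

This paper takes up that problem, keeping the term \eqref{cross}. There are two obstacles. First, \eqref{cross} contains $\Delta p$, although $p$ does not diffuse. Second, it contains a flux $-Dm\nabla p$ that drives cells out of the colony. Solutions of the linearized equation therefore need not be upper bounds, and the theory of monotone semiflows \cite{LZ} does not apply.

We derive the equation in Section 2. Section 3 proves global well-posedness and defines the linear speed $c_*$. In Section 4 we show that all nontrivial solutions spread at least at speed $c_*$ (Theorem \ref{lower}), and that compactly supported ones spread no faster if $r\tau\le50$ (Theorem \ref{upper}). This condition says that the stationary phase lasts at most fifty times as long as the mean motile phase. For $r\tau>50$ we do not obtain the sharp upper bound, but our bound suffices to identify the fastest switching rate among all $r>0$. In Section 5 we prove, for all parameters, that $c_*$ is the minimal wave speed (Theorem \ref{waves}). Section 6 discusses the results.

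\section{Derivation of the spatial delayed logistic equation}

In the model of \cite{BR}, each site of an $n$-dimensional lattice with spacing $h$ holds at most one cell. A motile cell jumps to each empty neighbouring site at rate $D/h^2$, and becomes proliferative at rate $r$. It then stays in place for a time $\tau$, places a daughter on a randomly chosen neighbouring site if that site is empty, and becomes motile again.

Let $w=1-m-p$ be the density of empty sites. As in \cite{BR}, we treat different sites as independent. Jumps then contribute $Dh^{-2}\sum_{j\sim i}(m_jw_i-m_iw_j)$ at site $i$. As $h\to0$ this formally becomes $D(w\Delta m-m\Delta w)$, which equals \eqref{cross}. The reaction terms are those of \eqref{BR}.

We measure time in units of $1/r$ and length in units of $\sqrt{D/r}$, and put $\rho=r\tau$. With the notation
\[
b(x,t)=m(x,t-\rho),\qquad p(x,t)=\int_{t-\rho}^tm(x,t')\dd t',\qquad q=1-p,\qquad w=q-m,
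\]
the equation is
\begin{equation}\label{eq}
m_t=\nabla\cdot(q\nabla m+m\nabla p)-m+(1+w)b,\qquad x\in\R^n,\quad t>0.
\end{equation}
Its constant solutions are $0$ and $m_*=1/(1+\rho)$. A speed $c$ in \eqref{eq} corresponds to $c\sqrt{Dr}$ in the original units.

We shall mostly work with $v=m/q$, the occupied fraction of the space available to motile cells. Since $q\nabla m+m\nabla p=q^2\nabla v$ and $q_t=b-m$, equation \eqref{eq} is equivalent to each of
\begin{align}
qv_t&=\nabla\cdot(q^2\nabla v)+(1-v)\big((1+q)b-m\big),\label{eqv}\\
w_t&=-\nabla\cdot(q^2\nabla v)-bw.\label{eqw}
\end{align}
Dividing \eqref{eqv} by $q$ gives
\begin{equation}\label{nd}
v_t=q\Delta v+2\nabla q\cdot\nabla v+G,\qquad G=(1-v)\Big(\frac{(1+q)b}{q}-v\Big).
\end{equation}

\section{Basic mathematical properties}

Fix $\alpha\in(0,1)$. On a strip $\R^n\times J$, let $Y$ be the parabolic H\"older space $C^{2+\alpha,1+\alpha/2}$, and let $X$ be the space of functions $u$ with $u,\nabla u\in C^{\alpha,\alpha/2}$. All norms are taken over the whole strip. The initial condition is $m=\phi$ on $\R^n\times[-\rho,0]$, where $\phi$ belongs to
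\[
\Omega=\Big\{\phi\in Y:\ \phi\geq0,\quad \phi(\cdot,0)+\int_{-\rho}^0\phi\dd t\leq1,\quad\sup_x\int_{-\rho}^0\phi\dd t<1\Big\}.
\]
A solution on $[0,T]$ is a continuous extension of $\phi$ that lies in $Y$ on $\R^n\times[0,T]$ and satisfies \eqref{eq}.

We use the following standard consequences of the Schauder and local $W^{2,1}_k$ estimates \cite[Chapter IV]{LSU}.

\begin{thmA}
Let $a\in C^{\alpha,\alpha/2}(\R^n\times[0,T])$ with $\inf a>0$, and let $u_0\in C^{2+\alpha}(\R^n)$.
\begin{itemize}
\item[(i)] If $f\in C^{\alpha,\alpha/2}$, the problem $u_t-a\Delta u=f$, $u(\cdot,0)=u_0$, has a unique bounded solution, and $\|u\|_Y\le C(\|f\|_{C^{\alpha,\alpha/2}}+\|u_0\|_{C^{2+\alpha}}+\sup|u|)$.
\item[(ii)] If $u\in Y$ solves $u_t-a\Delta u-B\cdot\nabla u=f$, $u(\cdot,0)=u_0$, with bounded $B$ and $f$, then $\|u\|_X\leq C(\sup|f|+\|u_0\|_{C^2}+\sup|u|)$.
\end{itemize}
The constants depend only on $n$, $\alpha$ and the bounds on the coefficients.
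\end{thmA}

\subsection{Local well-posedness and positivity}

\begin{lem}\label{local}
For every $\phi\in\Omega$ there is a unique solution on a maximal interval $[0,T_{\max})$. It satisfies $0\leq v\leq1$ and $e^{-\rho}\inf q(\cdot,0)\leq q\le1$. Moreover, $q\geq e^{-\rho}$ for $t\geq\rho$.
\end{lem}

\begin{proof}
We use the method of steps, so that $b\geq0$ is a known function. Let $\tilde v$ lie in the closed unit ball of $X$ around $v(\cdot,0)$, and have that initial value. Solve $q_t=b-\tilde vq$ with the given $q(\cdot,0)$. By variation of constants, $q$ is bounded away from zero, is bounded in $X$, and depends Lipschitz continuously on $\tilde v$ in that norm. Next solve $v_t-q\Delta v=2\nabla q\cdot\nabla\tilde v+G$, with $G$ evaluated at $\tilde v$.

By Theorem A(i) and the maximum principle, $\tilde v\mapsto v$ is bounded and Lipschitz from the ball into $Y$, uniformly for small $T$. Functions that vanish at $t=0$ satisfy $\|u\|_X\leq CT^{1/2}\|u\|_Y$. Thus the map is a contraction of the ball for small $T$. At the fixed point $q\in Y$, and $m=qv$ is the solution. The time $T$ depends only on bounds for $\|v(\cdot,0)\|_{C^{2+\alpha}}$, $\|q(\cdot,0)\|_{C^{1+\alpha}}$, $1/q(\cdot,0)$ and $\|b\|_X$.

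In \eqref{nd} we have $G\geq0$ when $v=0$, and $G=0$ when $v=1$. The maximum principle gives $0\leq v\leq1$, that is, $0\leq m\leq q\leq1$. Hence $q_t\geq-q$, which gives the lower bound for $t\le\rho$. For $t\geq\rho$ and $t'\in[t-\rho,t]$, put $y(t')=1-\int_{t-\rho}^{t'}m$. Then $y\geq q\geq m=-y'$, so $q(x,t)=y(t)\geq e^{-\rho}$.
\end{proof}

\subsection{Uniform regularity and global existence}

We shall control $\Delta p$ through an ordinary delay equation at each point of space.

\begin{lem}\label{osc}
Let $R$ be continuous on $[t_0-\rho,t_0+\rho]$. Suppose that $R'(t)+a(t)\big(R(t)-R(t-\rho)\big)=f(t)$ on $(t_0,t_0+\rho)$, with $0\leq a\leq1$ and $|f|\leq K$. Then
\[
\osc_{[t_0,t_0+\rho]}R\leq(1-e^{-\rho})\osc_{[t_0-\rho,t_0]}R+2K\rho.
\]
\end{lem}

\begin{proof}
Let $J=R([t_0-\rho,t_0])$. By variation of constants, $R(t)$ is within $K\rho$ of an average of points of $J$. In this average $R(t_0)$ has weight $\exp(-\int_{t_0}^ta)\geq e^{-\rho}$. The average therefore lies in the interval $e^{-\rho}R(t_0)+(1-e^{-\rho})J$.
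\end{proof}

\begin{thm}\label{global}
Every solution with $\phi\in\Omega$ is global. On $\R^n\times[0,\infty)$, the function $\Delta p$ is bounded, $q\in X$ and $v\in Y$.
\end{thm}

\begin{proof}
Since $\nabla\cdot(q^2\nabla v)=q\Delta m+m\Delta p$, equation \eqref{eqv} reads
\[
v_t=\Delta m+v\Delta p+G,
\]
and $G$ is bounded by Lemma \ref{local}. Fix $x$, set $v(t)=v(0)$ for $t<0$, and define
\[
R(t)=\int_0^t\Delta m(t')\dd t'-v(t),\qquad t\geq-\rho.
\]
Then $\Delta p(t)=R(t)-R(t-\rho)+v(t)-v(t-\rho)$, and so
\[
R'(t)+v(t)\big(R(t)-R(t-\rho)\big)=-G-v(t)\big(v(t)-v(t-\rho)\big).
\]
The right-hand side is bounded. Iterating Lemma \ref{osc}, whose proof also covers a final incomplete interval, bounds the oscillation of $R$ on intervals of length $\rho$. Thus $|\Delta p|\leq C$, with $C$ independent of $x$ and $t<T_{\max}$.

Elliptic regularity now bounds $q(\cdot,t)$ in $C^{1+\alpha}$. As $q_t$ is bounded, interpolation shows that $\nabla q$ is H\"older continuous in time with exponent $\alpha/(1+\alpha)\geq\alpha/2$. Hence $q$ is bounded in $X$. Applied to \eqref{nd}, Theorem A(ii) bounds $v$ in $X$, and then Theorem A(i) bounds $v$ in $Y$. These bounds do not depend on time, and they control the local existence time. So $T_{\max}=\infty$.
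\end{proof}

In particular, every sequence of space-time translates of a solution has a subsequence along which $q$, $\nabla q$, $v$, $\nabla v$, $\nabla^2v$ and $v_t$ converge locally uniformly.

\subsection{The linear speed}

The linearization of \eqref{eq} at zero has the solution $e^{\sigma t-\lambda x_1}$ when
\[
\lambda^2=g(\sigma):=\sigma+1-2e^{-\sigma\rho}.
\]
We define
\begin{equation}\label{cstar}
c_*=\min\big\{\sigma/\sqrt{g(\sigma)}:\ \sigma>0,\ g(\sigma)>0\big\}.
\end{equation}
The quotient tends to infinity at both ends of its domain. A critical point satisfies $2g=\sigma g'$, that is,
\begin{equation}\label{crit}
\sigma=2(2+s)e^{-s}-2,\qquad s=\sigma\rho.
\end{equation}
The right-hand side decreases in $s\geq0$, so there is a unique minimizer $\sigma_*$. Put $\lambda_*=\sigma_*/c_*$ and $E_*=e^{\sigma_*\rho}$.

\begin{lem}\label{numbers}
We have $1<E_*<3.2$ and $E_*(1+\sigma_*)\geq3$. If $\rho\leq50$, then $\sigma_*\geq0.0225$.
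\end{lem}

\begin{proof}
The right-hand side of \eqref{crit} is negative at $s=1.15$. Hence $s=\sigma_*\rho<1.15$ and $E_*<3.2$. On $[0,1.15]$, convexity gives $e^s\leq1+2s$, so $E_*(1+\sigma_*)=4+2s-e^s\geq3$. If $\rho\leq50$ and $\sigma_*<0.0225$, then $s<1.125$. In that case \eqref{crit} gives $\sigma_*>0.029$, a contradiction.
\end{proof}

\section{Global dynamics}

\subsection{Persistence}

We first show that the equation is almost linear wherever $v$ is small. This allows us to use a compactly supported subsolution of the type introduced in \cite{AW}. Similar ways around the lack of a comparison principle appear in \cite{HR,Gir}.

\begin{lem}\label{small}
Let $\phi\in\Omega$, $\phi\not\equiv0$. Then $v>0$ for $t\geq\rho$. For every $\varepsilon>0$ there is $\delta>0$ such that $t\geq2\rho+1$ and $v(x,t)\leq\delta$ imply
\[
p(x,t)+p(x,t-\rho)+|\nabla p(x,t)|\leq\varepsilon.
\]
\end{lem}

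\begin{proof}
By \eqref{nd},
\begin{equation}\label{super}
v_t-q\Delta v-2\nabla q\cdot\nabla v+v\geq0.
\end{equation}
If $v$ vanished somewhere at a time $t\geq\rho$, the strong maximum principle would give $v\equiv0$ on $\R^n\times[0,\rho]$. Then \eqref{eqv} would give $b\equiv0$ there, that is, $\phi\equiv0$.

Suppose that $v(x_k,t_k)\to0$ with $t_k\geq2\rho+1$. Any limit of the translates by $(x_k,t_k)$ is nonnegative, satisfies \eqref{super}, and vanishes at the origin. It therefore vanishes on $\R^n\times[-2\rho,0]$. So the limit of $p$ vanishes on $\R^n\times[-\rho,0]$, together with its gradient.
\end{proof}

\begin{thm}\label{pers}
Let $\phi\in\Omega$, $\phi\not\equiv0$, and $0\le c<c_*$. Then $\liminf_{t\to\infty}\inf_{|x|\leq ct}v(x,t)>0$.
\end{thm}

\begin{proof}
Consider $\chi(\mu)=\mu^2-g(c\mu)-\gamma$. For $c=c_*$ and $\gamma=0$ it vanishes at $\lambda_*$. By Hurwitz's theorem, it has a zero close to $\lambda_*$ when $c<c_*$ is close to $c_*$ and $\gamma>0$ is small. For real $\mu>0$, \eqref{cstar} gives $\chi(\mu)\geq\mu^2(1-c^2/c_*^2)-\gamma$. Choosing $\gamma$ small in terms of $c$, we ensure that this zero is not real. Thus, for all $c<c_*$ close enough to $c_*$, there are $\gamma>0$ and a zero $a+i\beta$ with $0<\beta<\pi/(c\rho)$. Fix such a $c$.

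The function $\Theta_0(\xi)=-e^{-a\xi}\sin\beta\xi$ solves
\[
\Theta_0''+c\Theta_0'-(1+\gamma)\Theta_0+2\Theta_0(\xi+c\rho)=0.
\]
Let $\xi_0$ be its maximum point in $(-\pi/\beta,0)$. Define a nonincreasing function $\Theta$ to be $\Theta_0(\xi_0)$ for $\xi<\xi_0$, to be $\Theta_0$ on $[\xi_0,0]$, and to be zero for $\xi>0$. On $[\xi_0,0]$, derivatives of $\Theta$ mean those of $\Theta_0$. For $\xi\leq0$ put
\[
L(\xi)=\Theta''(\xi)+c\Theta'(\xi)-\Theta(\xi)+2\Theta(\xi+c\rho).
\]
On $[\xi_0,0]$ we have $L=\gamma\Theta_0+2\max\{-\Theta_0(\xi+c\rho),0\}$, which is continuous and positive. For $\xi<\xi_0$ we have $L(\xi)\geq L(\xi_0)$, because $\Theta$ is nonincreasing and $\Theta_0''(\xi_0)\leq0$. Hence $L\geq\ell$ on $(-\infty,0]$ for some $\ell>0$.

Let $\underline v=\eta\,\Theta(|x|-ct)$. Choose $t_0\geq2\rho+1$ so large that $ct_0+\xi_0>4n\sup|\Theta'|/\ell$. For small $\eta>0$ we have $v>\underline v$ on $\R^n\times[t_0-\rho,t_0]$. Suppose that the two functions first meet at $(x,t)$, with $t>t_0$. Then $\xi=|x|-ct<0$, and at this point
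\[
v=\eta\Theta,\qquad v_t\leq-c\eta\Theta',\qquad|\nabla v|=\eta|\Theta'|,\qquad\Delta v\geq\eta(\Theta''-\ell/4).
\]
These relations also hold if $\xi=\xi_0$, since $\Theta_0\leq\Theta$ near $\xi_0$. In addition, $b\geq q(x,t-\rho)\,\eta\Theta(\xi+c\rho)$.

By Lemma \ref{small}, $q(x,t)$ and $q(x,t-\rho)$ tend to $1$ and $\nabla q(x,t)$ tends to $0$ as $\eta\to0$, uniformly over all possible contact points. For small $\eta$, equation \eqref{nd} therefore gives
\[
-c\Theta'\geq\Theta''-\Theta+2\Theta(\xi+c\rho)-\ell/2.
\]
This contradicts $L\geq\ell$. Thus $v\geq\eta\Theta(\xi_0)$ for $t\geq t_0$ and $|x|\leq ct+\xi_0$. Since $c$ can be arbitrarily close to $c_*$, the theorem follows.
\end{proof}

\subsection{Convergence behind the front}

\begin{thm}\label{lower}
Let $\rho>0$ and $\phi\in\Omega$, $\phi\not\equiv0$. For every $c\in[0,c_*)$,
\[
\lim_{t\to\infty}\ \sup_{|x|\leq ct}\big(|m(x,t)-m_*|+|m(x,t)+p(x,t)-1|\big)=0.
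\]
\end{thm}

\begin{proof}
Let $t_k\to\infty$ and $|x_k|\leq ct_k$, and take a limit of the translates by $(x_k,t_k)$. It is defined on $\R^n\times\R$ and satisfies \eqref{eqw}. By Theorem \ref{pers}, applied with a slightly larger speed, this limit has $b\geq\beta$ everywhere for some $\beta>0$.

Put $\omega=\exp(-\varepsilon\sqrt{1+|x|^2})$. Since $w=q(1-v)$, two integrations by parts give
\[
\frac{\mathrm d}{\mathrm dt}\int w\omega\dd x=\int w\,(q\Delta\omega+2\nabla q\cdot\nabla\omega-b\omega)\dd x\leq-\frac\beta2\int w\omega\dd x
\]
for small $\varepsilon$, because $\nabla q$ is bounded. The integral is nonnegative and bounded for $t\in\R$, so $w\equiv0$. Therefore $m=q$ and $m_t=b-m$. Iterating Lemma \ref{osc} with $K=0$ from the remote past shows that $m$ is constant in time. Finally, $m+p=1$ gives $m=m_*$.
\end{proof}

\subsection{A crucial inequality}

The upper bound is modelled on Davies' method of exponential weights for heat kernels \cite{Dav}. Here the conductivity $q^2$ and the density $q$ are changed by the solution itself, so the quadratic energy of that method has to be modified.

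For $v\in[0,1]$ define
\[
\theta=\frac v{2-v},\qquad\psi=2\theta,\qquad F(v)=\int_0^v\psi,\qquad A=F+(1-v)\psi.
\]
Direct calculation gives
\begin{equation}\label{ident}
\begin{gathered}
\psi^2=v^2\psi',\qquad(1-v)\psi=(1-\theta)v,\qquad F\geq v^2/2,\\
A'=1-\theta^2,\qquad A=4\ln(1+\theta)-2\theta.
\end{gathered}
\end{equation}
In particular, $A$ is increasing and concave. We shall need the bounds
\begin{gather}
v-\theta v/4\leq A\leq v,\qquad A\geq0.9\min\{v,3/4\},\label{A1}\\
A\leq0.773,\qquad A\leq0.313+v/2.\label{A2}
\end{gather}
For the first, note that $(\theta v^2/4)'=\theta^2(3-v)/2\geq\theta^2$, so $0\le v-A\leq\theta v^2/4$. The second follows from concavity and $A(3/4)=4\ln1.6-1.2>0.675$. For \eqref{A2}, we have $A(1)=4\ln2-2<0.773$, and the maximum of $A-v/2$, attained at $\theta=1/\sqrt2$, is $0.3107\ldots$

We now fix parameters by
\begin{equation}\label{param}
(\sigma,E)=\begin{cases}(\sigma_*,E_*)&\text{if }\rho\leq50,\\ \big(\rho^{-1}\ln(\rho/10),\,3\big)&\text{if }\rho>50,\end{cases}
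\qquad\lambda=\sqrt{1+\sigma-\frac2E},\qquad N=\frac{e^{2\sigma\rho}}E-E.
\end{equation}
In both cases $1<E<3.2$, $E\sigma\geq3-E$ and $N\geq0$. For $p\in[0,1)$ define
\[
I(p)=\int_0^p\sqrt{\frac u{1-u}}\dd u,\qquad\Phi'(p)=\min\Big\{3.6\,\sigma I(p)\sqrt{p/q},\ 0.9\,p\Big\},\qquad\Phi(0)=0.
\]
The function $\Phi$ is convex, and
\begin{equation}\label{Phi}
q\,\Phi'(p)^2\leq7.2\,\sigma p\,\Phi(p).
\end{equation}
Indeed, $I(p)/p$ increases, so the first entry of the minimum is the smaller one exactly on an interval $[0,p_1]$. On that interval $\Phi=1.8\,\sigma I^2$, and \eqref{Phi} is an equality. For $p>p_1$, the quantity $q\Phi'^2/p^2=0.81q$ decreases while $\Phi/p$ increases.

\begin{lem}\label{key}
Let $p\in[0,1)$, $v\in[0,1]$ and $b\geq0$ be arbitrary, and put $q=1-p$ and $m=qv$. Then
\[
H:=(b-m)(A-m-\Phi')-\frac{(m-Eb)^2}E-\theta bm-\sigma pmv-Nb^2-2\sigma\Phi\leq0.
\]
\end{lem}

\begin{proof}
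\emph{Case 1: $b\leq m$.} By \eqref{A1}, $A-m=pA-q(v-A)\geq pA-\theta m/4$. Also,
\[
\frac{(m-Eb)^2}E+bm-\frac{m(m-b)}4=Eb^2-\frac34bm+\Big(\frac1E-\frac14\Big)m^2\geq0,
\]
since the discriminant is $E-55/16<0$. As $\theta\leq1$, it follows that
\[
H\leq m\max\{\Phi'-pA,0\}-2\sigma\Phi.
\]
Write $\Phi'=ap$ with $0\leq a\leq0.9$. If $v\leq3/4$, then $v(a-A)\leq v(a-0.9v)\leq a^2/3.6$. If $v\geq3/4$, then $a-A\leq a-0.675\leq a^2/3.6$. In either case $H\leq pqa^2/3.6-2\sigma\Phi$, which is nonpositive by \eqref{Phi}.

\emph{Case 2: $d:=b-m>0$.} We have $b^2\geq4md$. By the inequality of arithmetic and geometric means,
\[
\frac{(m-Eb)^2}E+\sigma pmv=2(E-1)md+Ed^2+\Big(\frac{(E-1)^2}E+\frac{\sigma p}q\Big)m^2\geq(k-1)md,
\]
where $k=2E-1+2\sqrt{(E-1)^2+E\sigma p/q}$. Put $y=\min\{p/q,8\}$. Since $E\sigma\geq3-E$,
\[
4(E-1)^2+4E\sigma p/q\geq(y-2E+2)^2+y(8-y).
\]
Hence $k\geq1+y=\min\{1/q,9\}$, and
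\[
H\leq d\,\big[A-\Phi'-(\min\{1/q,9\}+4N)\,qv\big].
\]
If $q\geq1/9$, this is nonpositive because $A\leq v$.

Now let $z=\sqrt q<1/3$. Then $0.9p>0.8>A$, so only the first entry in the definition of $\Phi'$ needs attention. It remains to show that
\begin{equation}\label{need}
z\big[A-(9+4N)z^2v\big]\leq3.6\,\sigma I(p)\sqrt p.
\end{equation}
Since $I(1)=\pi/2$, we have $I(p)\geq\pi/2-2z$. Using $\sqrt p\geq1-z^2$ and $z(\pi/2-2z)\leq\pi^2/32$, we obtain
\begin{equation}\label{Ibound}
I(p)\sqrt p\geq1.57-2.31z\geq0.8.
\end{equation}
Below we use that $\max_{z\geq0}(a_1z-a_2z^3)=\frac23a_1\sqrt{a_1/(3a_2)}$ for $a_1,a_2>0$.

Suppose that $\rho\leq50$. By Lemma \ref{numbers} and \eqref{Ibound}, the right-hand side of \eqref{need} is at least $0.127-0.188z$. Convex combinations of the bounds \eqref{A2} and $A\leq v$ give
\[
A-9z^2v\leq\begin{cases}0.773-8.28z^2&\text{if }9z^2\leq1/2,\\0.626-5.634z^2&\text{if }1/2\leq9z^2\leq1.\end{cases}
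\]
Thus \eqref{need} follows from
\[
\max_{z\ge0}(0.961z-8.28z^3)<0.1261,\qquad\max_{z\ge0}(0.814z-5.634z^3)<0.12.
\]

Suppose that $\rho>50$, and put $P=e^{\sigma\rho}=\rho/10>5$. Then $9+4N=\frac43P^2-3\geq P^2$. Since $v\geq A$, the left-hand side of \eqref{need} is at most $A(z-P^2z^3)\leq0.3/P$. The right-hand side is at least $2.88\sigma=0.288(\ln P)/P>0.3/P$.
\end{proof}

\subsection{The invasion speed}

\begin{thm}\label{upper}
Let $\bar c=c_*$ if $\rho\leq50$, and $\bar c=\sqrt3\,\rho^{-1}\ln(\rho/10)$ if $\rho>50$. For every compactly supported $\phi\in\Omega$ there are $C,\kappa>0$ such that
\[
m(x,t)+p(x,t)\leq Ce^{-\kappa(|x|-\bar ct)}\qquad\text{for all }x\in\R^n,\ t\geq0.
\]
In particular, by Theorem \ref{lower}, every nontrivial compactly supported colony spreads exactly at speed $c_*$ when $\rho\leq50$.
\end{thm}

\begin{proof}
Take the parameters \eqref{param}, and note that $\sigma/\lambda\leq\bar c$. For $K>0$ let $\omega=\exp(2\lambda\min\{|x|,2K-|x|\})$. This weight is integrable, and $|\nabla\omega|\leq2\lambda\omega$. Define
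\[
\mathcal V(t)=\int_{\R^n}\omega\Big[e^{-2\sigma t}\big(qF(v)+\Phi(p)\big)+\frac1E\int_{t-\rho}^te^{-2\sigma t'}m(x,t')^2\dd t'\Big]\dd x.
\]
Lemma \ref{local} and Theorem \ref{global} justify differentiation and integration by parts. From \eqref{eqv}, \eqref{ident} and $q_t=b-m$, we find
\[
\big(qF(v)+\Phi(p)\big)_t=\psi\,\nabla\cdot(q^2\nabla v)+(b-m)(A-\Phi')+(1-\theta)bm.
\]
The identity $\psi^2=v^2\psi'$ gives
\[
\int\omega\psi\,\nabla\cdot(q^2\nabla v)\dd x\leq\int\omega q^2\big(2\lambda\psi|\nabla v|-\psi'|\nabla v|^2\big)\dd x\leq\lambda^2\int\omega m^2\dd x.
\]
Since $2qF\geq mv$, we conclude that $e^{2\sigma t}\mathcal V'(t)$ is at most
\[
\int\omega\Big[\lambda^2m^2-\sigma mv+(b-m)(A-\Phi')+(1-\theta)bm+\frac{m^2}E-(E+N)b^2-2\sigma\Phi\Big]\dd x.
\]
Substituting $\lambda^2=1+\sigma-2/E$ shows that the bracket equals $H$. By Lemma \ref{key}, $\mathcal V$ is nonincreasing.

The value $\mathcal V(0)$ is bounded independently of $K$, and $2qF\geq m^2$. Letting $K\to\infty$ yields
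\[
\int e^{2\lambda|x|}m(x,t)^2\dd x\leq Ce^{2\sigma t}.
\]
By Theorem \ref{global}, $m$ is uniformly Lipschitz in $x$. It is therefore at least $m(x,t)/2$ on a ball around $x$ whose radius is a fixed multiple of $m(x,t)\le1$. Hence $m(x,t)^{n+2}\leq Ce^{-2\lambda(|x|-\bar ct)}$. The estimate for $p$ follows by integration in time.
\end{proof}

\begin{cor}\label{optimal}
Fix $D$ and $\tau$, and consider nontrivial compactly supported colonies in the original units. If $r=1/\tau$, they spread exactly at speed $\sqrt{D\ln2/\tau}$. For every other $r>0$, their speed is bounded by a strictly smaller constant.
\end{cor}

\begin{proof}
At $\sigma=\ln2/\rho$ we have $g(\sigma)=\sigma$. So $c_*\leq\sqrt{\ln2/\rho}$, with equality exactly when this $\sigma$ solves \eqref{crit}. That happens only for $\rho=1$. For $\rho>50$ we have $\bar c\sqrt\rho\leq2\sqrt3/(e\sqrt{10})<\sqrt{\ln2}$. The claim follows from Theorems \ref{lower} and \ref{upper} after multiplication by $\sqrt{Dr}$.
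\end{proof}

\section{Travelling waves}

A travelling wave with speed $c$ is a solution $m=U(ct-x_1)$ of \eqref{eq} whose initial segment lies in $\Omega$, with $U(-\infty)=0$ and $U(\infty)=m_*$. In this section $\rho>0$ is arbitrary.

For $c>0$ we use the variable $\xi=t-x_1/c$, so that $b(\xi)=m(\xi-\rho)$. With $\varepsilon=c^{-2}$ and $j=q^2v'=qm'+mp'$, the profile equations are
\begin{equation}\label{tw}
q'=b-qv,\qquad v'=\frac j{q^2},\qquad\varepsilon j'=\frac jq-(1-v)\big((1+q)b-qv\big).
\end{equation}
By \eqref{eq} and \eqref{eqw}, they imply
\begin{equation}\label{tw2}
\varepsilon j'=m'+m-(1+w)b,\qquad(w+\varepsilon j)'=-bw.
\end{equation}

Fix $c\geq c_*$ and write $\sigma=\sigma_*$, $\lambda=\lambda_*$, so that $\varepsilon\sigma^2\leq\lambda^2$. We solve \eqref{tw} for $\xi\geq0$ with the data
\begin{equation}\label{shoot}
m(\xi)=\eta e^{\sigma\xi}\quad(\xi\leq0),\qquad q(0)=1-\int_{-\rho}^0m,\qquad j(0)=j_0.
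\end{equation}
Here $0<\eta<m_*/2$ is so small that $q(0)\geq1/2$, and hence $0<v(0)\leq2\eta<1$. As long as $0\leq v\leq1$, the bounds on $q$ in Lemma \ref{local} hold with the same proof, and the solution can be continued.

The following lemma is the reason why crowding cannot raise the minimal speed.

\begin{lem}\label{over}
If $j_0=2\eta\lambda^2/(\varepsilon\sigma)$, then $v$ reaches $1$ at a finite $\xi$, without vanishing first.
\end{lem}

\begin{proof}
Let $M(\xi)=\int_{-\infty}^\xi m$. At $\xi=0$ we have $m+M-2M(\xi-\rho)=\eta\lambda^2/\sigma<\varepsilon j_0$. While $0\leq v\leq1$, integration of the first equation in \eqref{tw2} therefore gives
\begin{equation}\label{flux}
\varepsilon j>m+M-2M(\xi-\rho).
\end{equation}
Suppose that $\xi\geq0$ and that $m\geq\sigma M$ on $(-\infty,\xi]$, with equality at $\xi$. Then $M(\xi-\rho)\leq e^{-\sigma\rho}M(\xi)$, and
\[
p'=m-b\leq\sigma\big(M(\xi)-M(\xi-\rho)\big)=\sigma p.
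\]
Inserting these bounds into \eqref{flux}, we obtain
\[
\varepsilon(qm'+\sigma pm)\geq\varepsilon j>g(\sigma)M=\lambda^2M\geq\varepsilon\sigma m.
\]
As $p+q=1$, this says that $(m-\sigma M)'>0$ at $\xi$. So $m-\sigma M$ becomes positive immediately after $\xi=0$, and cannot return to zero. Hence $m\geq\eta e^{\sigma\xi}$ for as long as $v\leq1$, which proves the lemma.
\end{proof}

\begin{thm}\label{waves}
For every $\rho>0$, equation \eqref{eq} has a travelling wave with speed $c$ if and only if $c\geq c_*$.
\end{thm}

\begin{proof}
If $c<c_*$, choose $c'$ with $\max\{c,0\}<c'<c_*$. A wave with speed $c$ would tend to zero along $x=(c't,0,\dots,0)$, contrary to Theorem \ref{lower}.

Let $c\geq c_*$. Denote by $S_0$ the set of $j_0$ for which $v$ first leaves $(0,1)$ through $0$, and by $S_1$ the set for which it first leaves through $1$. At an exit point $j\neq0$. For $v=1$ this holds because $(1-v,j)$ solves a homogeneous linear system with nonzero initial value. If instead $v=j=0$, then $j'<0$ because $b>0$, and $v$ would be negative just before the exit. Thus $S_0$ and $S_1$ are open and disjoint.

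By Lemma \ref{over}, $2\eta\lambda^2/(\varepsilon\sigma)\in S_1$. Also $-3\eta\in S_0$. Indeed, while $j\leq-3\eta$ and $0\leq v\leq2\eta$, we have $\varepsilon j'\leq j+v<0$ and $v'\leq-3\eta$. By connectedness, some $j_0$ between these two values gives a solution with $0<v<1$ on $[0,\infty)$.

For this solution, every interval of length one contains a point where $|v'|\leq1$, and so $|j|\le1$ there. The second equation in \eqref{tw2} then gives $|j|\leq1+2/\varepsilon$ everywhere.

We claim that $m$ reaches $m_*/2$. Otherwise $w\geq1/2$ throughout, and \eqref{tw2} shows that $m$ is integrable. Since $m$ is Lipschitz, we get $m\to0$, $v\to0$ and $w\to1$ as $\xi\to\infty$. The function $w+\varepsilon j$ decreases, so $j$ has a limit, which is zero because $v$ is bounded. Hence $w+\varepsilon j\geq1$ and $j>0$ everywhere. Then $v$ increases, which contradicts $v\to0$.

Let $\xi_\eta$ be the first point where $m=m_*/2$. As $\eta\to0$, the data \eqref{shoot} tend to those of the zero solution, so $\xi_\eta\to\infty$. Translate $\xi_\eta$ to the origin and apply the Arzel\`a--Ascoli theorem. We obtain a solution of \eqref{tw} on $\R$ with $q=1-\int_{\xi-\rho}^\xi m$ and
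\[
0\leq v\leq1,\qquad q\geq e^{-\rho},\qquad m(0)=m_*/2,\qquad m\leq m_*/2\ \text{ on }(-\infty,0].
\]
Repeated differentiation of \eqref{tw} shows that all its derivatives are bounded. It therefore defines a nontrivial solution of \eqref{eq} with initial segment in $\Omega$. Theorem \ref{lower}, applied at $x=0$, gives $m(\infty)=m_*$.

Finally, suppose that $m(\xi_k)$ stays away from zero along some sequence $\xi_k\to-\infty$. A limit of the translates by $\xi_k$ is again a nontrivial solution of \eqref{eq} with initial segment in $\Omega$, and it is bounded by $m_*/2$. This contradicts Theorem \ref{lower}. Hence $m(-\infty)=0$.
\end{proof}

\section{Discussion}

In the original variables, the speed found here is
\[
C_*=\min_{\sigma}\ \frac{\sigma\sqrt D}{\sqrt{\sigma+r-2re^{-\sigma\tau}}},
\]
where the minimum is over those $\sigma>0$ for which the radicand is positive. For all parameters, $C_*$ is the minimal wave speed and a lower bound for the speed of every colony. For $r\tau\leq50$ it is the exact speed of every compactly supported colony. In that range, obstruction by dividing cells does not slow the invasion, and the outward flux caused by crowding does not accelerate it. This holds however strongly the initial cell cycles are synchronized.

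For $r\tau\ll1$ the formula reduces to the Fisher speed $2\sqrt{Dr}$. For $r\tau\gg1$ it gives $C_*\approx1.90\,\tau^{-1}\sqrt{D/r}$. Although $r$ and $\tau$ enter the rescaled uniform equation \eqref{BR} only through their product, they affect $C_*$ differently. A longer cell cycle always lowers it, while a higher switching rate can raise or lower it. By Corollary \ref{optimal}, the fastest cells spend equal mean times moving and dividing. Their speed is half the Fisher speed of cells that move all the time and double in time $\tau$. The same factor appears in go-or-grow models without delay \cite{LS,GN16,TCSH}.

Two questions are left open. First, we expect Theorem \ref{upper} to hold with $\bar c=c_*$ for $\rho>50$ as well, but we have not proved this. The restriction enters only through \eqref{need}, which concerns a burst of cells completing the cycle at a place that is almost fully blocked. Second, the passage from the lattice model to \eqref{eq} uses the independence assumption of \cite{BR}. Our theorems concern \eqref{eq}, and they do not determine the effect of spatial correlations in the stochastic model.

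\end{document}
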